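\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt,topsep=3pt}

\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathsf N}
\newcommand{\Hor}{\mathsf{Hor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yon}{\mathrm y}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ps}[1]{\widehat{#1}}
\newcommand{\brar}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}

\title{A short proof that formal presheaf objects are internal homs}
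\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a monoidal augmented virtual double category whose unit has a Yoneda embedding $I\to\ps I$. A theorem of Koudenburg identifies, under mild conditions, the presheaf object of a unital object $A$ with the internal hom $[A^\circ,\ps I]_\iota$, where $A^\circ$ is a weak horizontal dual of $A$. We give a short, self-contained proof of this theorem and of its generalisation to arbitrary functors of augmented virtual double categories. Both directions are read off from the same two commuting squares of collections of cells. We also show that, in passing from internal homs to Yoneda embeddings, the assumption that a companion exists can be dropped.
\end{abstract}

\section*{Introduction}

This note concerns the formal counterpart of two classical facts: the category of presheaves on $A$ is the functor category $[A^{\mathrm{op}},\mathsf{Set}]$, and the power object of an object $A$ in a topos is the exponential $\Omega^A$ (Section~A2.1 of \cite{Johnstone}). Weber \cite{Weber} uses such exponentials to equip any $2$-topos with a Yoneda structure in the sense of Street and Walters \cite{SW}. Working in augmented virtual double categories, Koudenburg \cite{K24} obtains an equivalence that covers both classical facts as well as enriched presheaves: under mild conditions $A$ has a Yoneda embedding $\yon_A\colon A\to P$ precisely if $P$ is an internal hom $[A^\circ,\ps I]_\iota$. This is Theorem~8.21 of \cite{K24}, the theorem announced in its abstract. Theorems~8.33 and~8.36 therein generalise its two directions, replacing $A^\circ\otimes-$ by any functor $F$. Our aim is to prove all three theorems by one short argument.

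The original proof, which is the only one known to us, treats the two directions separately. It first uses conjoints to strengthen the universal property of the dual. It then relies on the theory of pointwise left Kan extensions, including their behaviour under taking adjuncts and under extension along full and faithful morphisms. In order to prove that $\yon_A$ is dense it has to identify the adjunct of the companion $\yon_{A*}$, by a further argument. None of these steps is needed below.

We use instead a single `transposition' map $\Sigma$, which turns cells into $P$ into cells into $\ps I$. For ordinary categories, and given a functor $\eps\colon A^{\mathrm{op}}\times P\to\mathsf{Set}$ and natural maps $A(x,a)\to\eps(x,\yon_Aa)$, it is the evident assignment of natural families
\[
\bigl\{H(a,b)\to P(\yon_Aa,gb)\bigr\}\ \longmapsto\ \bigl\{A(x,a)\times H(a,b)\to\eps(x,gb)\bigr\},
\]
so that its bijectivity expresses Yoneda's lemma. Now let $\eta$ be a cell whose transpose is left Kan. One commuting square shows that $\eta$ is cartesian precisely if $\Sigma$ is bijective. A second square then shows that $\eta$ is left Kan precisely if $\eps\circ F-$ is bijective on cells. Read in one direction the squares make $\eps$ an evaluation; read in the other they make $\yon_A$ a Yoneda morphism.

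The definitions and the theorems that we reprove are Koudenburg's. Our preliminary lemmas are known too, and are attributed where they occur. Variants of the two squares appear inside the larger diagrams that prove Theorems~8.33 and~8.36 and Lemma~8.37 of \cite{K24}. What we add is the observation that, once stated for an arbitrary cell with left Kan transpose, these two squares prove everything, density included. Related work is that of Arkor and McDermott \cite{AM24,AM26}, who define presheaf objects in virtual equipments by means of a dense horizontal morphism and relate them to free cocompletions. For the description by internal homs the introduction of \cite{AM26} refers to \cite{K24}.

\section*{Overview}

Section~\ref{sec:cells} recalls the relevant universal properties of cells and proves the few facts about them that we need. Section~\ref{sec:main} states the main theorem (Theorem~\ref{thm:monoidal}), gives the two squares (Lemma~\ref{lem:squares}) and proves the theorem in its general form (Theorem~\ref{thm:general}). Section~\ref{sec:companion}, which is not needed for that proof, removes the assumption on the companion.

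\subsection*{References to the original}
Numbers prefixed with `K', as in ``Theorem~K8.21'', refer to \cite{K24}. They serve only for attribution and for comparing statements. Our proofs assume nothing beyond the rules for composing cells.

\subsection*{Notation}
Paths $\ul H$ of horizontal morphisms may be empty, and we concatenate them with commas. We write
\begin{enumerate}[label=-]
\item $\N(\ul H;f,g)$ for the collection of \emph{nullary} cells (those with empty horizontal target) that have horizontal source $\ul H$, vertical source $f$ and vertical target $g$;
\item $\Hor(\ul H;J)$ for the collection of \emph{horizontal} cells $\ul H\Rightarrow J$ (those whose vertical source and target are identities).
\end{enumerate}
Inside a composite of cells a vertical morphism $f$ stands for its identity cell $\id_f$.

\section{Cartesian cells and left Kan cells}\label{sec:cells}

Throughout this section we work in an augmented virtual double category \cite{K20}.

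\subsection*{Composition of cells}
We recall the rules of Definition~1.2 and Lemma~1.3 of \cite{K20}. The horizontal source of a cell is any path and its horizontal target is a path of length at most one. Vertical composition $\psi\circ(\phi_1,\dots,\phi_n)$ is associative and unital, and is unaffected by inserting cells $\id_f$ among the $\phi_i$. Two adjacent cells, at least one of them nullary, have a horizontal composite $\phi\odot\psi\coloneqq\id\circ(\phi,\psi)$. This operation is associative, has the $\id_f$ as units, and satisfies the \emph{interchange laws}
\[
(\psi\circ\ul\phi)\odot(\chi\circ\ul\xi)=(\psi\odot\chi)\circ(\ul\phi,\ul\xi),\qquad
\psi\circ(\dots,\phi\odot\phi',\dots)=\psi\circ(\dots,\phi,\phi',\dots).
\]
Functors preserve composites and identities strictly.

A \emph{vertical isomorphism} $\tau\colon f\cong g$ is a nullary cell with empty horizontal source that is invertible for $\odot$. A \emph{horizontal isomorphism} is a horizontal cell, with source and target of length at most one, that is invertible for $\circ$.

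\subsection*{Universal cells}
The following notions are those of Definitions~K1.16, K1.9, K2.6 and~K2.12, the last two in the only case that we need.

\begin{definition}\label{def:cells}\leavevmode
\begin{enumerate}
\item A cell $\psi\colon\ul J\Rightarrow\ul K$, with $\ul J$ of length at most one and with vertical sides $f$ and $g$, is \emph{cartesian} if every cell $\ul H\Rightarrow\ul K$ with vertical sides $f\circ h$ and $g\circ k$ equals $\psi\circ\phi$ for a unique $\phi\colon\ul H\Rightarrow\ul J$ with vertical sides $h$ and $k$. If $\ul J$ has length one it is called the \emph{restriction} $\ul K(f,g)$.
\item A cell $\eta\in\N(\ul J;d,l)$ is \emph{left Kan} if $\eta\odot-\colon\N(\ul H;l,k)\to\N(\ul J,\ul H;d,k)$ is bijective for all $\ul H$ and $k$.
\item A horizontal cell $\kappa\colon(J_1,J_2)\Rightarrow K$ is \emph{right cocartesian} if, for all $\ul H$, every cell with horizontal source $(J_1,J_2,\ul H)$ factors uniquely through $(\kappa,\id_{\ul H})$. It is moreover \emph{pointwise} if, for every cartesian cell $c\colon J_2(\id,g)\Rightarrow J_2$, we have $\kappa\circ(\id,c)=c'\circ\kappa'$ with $c'\colon K(\id,g)\Rightarrow K$ cartesian and $\kappa'$ right cocartesian.
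\end{enumerate}
\end{definition}

Restrictions $K(\id,g)$ of a horizontal morphism $K$ are said to be \emph{on the right}. A functor \emph{preserves} a restriction if it maps its defining cells to cartesian cells. The \emph{companion} of $f\colon A\to C$ is the restriction $f_*\coloneqq C(f,\id)$ of the empty path at $C$, and $f$ is \emph{full and faithful} if $\id_f$ is cartesian.

An object $A$ is \emph{unital} if $I_A\coloneqq A(\id,\id)$ exists, and we then denote the defining cartesian cell by $u\colon I_A\Rightarrow A$. Notice that $u$ is a horizontal isomorphism: factorising $\id_A=u\circ v$ gives $u\circ v\circ u=u$, so that $v\circ u=\id$.

The next lemma is standard; compare Lemmas~K1.17 and~K2.17.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Horizontal isomorphisms are cartesian. If $\psi$ is cartesian then $\psi\circ\phi$ is cartesian if and only if $\phi$ is.
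\item Let $\eta_0\in\N(J_0;d,l)$ be cartesian and let $\eta\in\N(J;d,l)$ be such that all maps $\eta\circ-\colon\Hor(\ul H;J)\to\N(\ul H;d,l)$ are bijective. Then $\eta=\eta_0\circ i$ for a horizontal isomorphism $i$, so that $\eta$ is cartesian.
\item If $\eta_0\in\N(\ul J;d,l_0)$ and $\eta\in\N(\ul J;d,l)$ are left Kan then $\eta=\eta_0\odot\tau$ for a vertical isomorphism $\tau\colon l_0\cong l$. For any vertical isomorphism $\tau$ the map $-\odot\tau$ preserves left Kan cells and nullary cartesian cells.
\item Let $\ul\phi$ be a right cocartesian cell or a path of horizontal isomorphisms. Then $\eta\circ\ul\phi$ is left Kan if and only if $\eta$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Composition with an isomorphism is bijective, and $(\psi\circ\phi)\circ-$ is $\phi\circ-$ followed by the bijection $\psi\circ-$.

(b) Factorise $\eta=\eta_0\circ i$ and $\eta_0=\eta\circ i'$. By uniqueness of factorisations $i'$ is inverse to $i$.

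(c) The first claim follows in the same way. The second follows from $(\eta\odot\tau)\odot\psi=\eta\odot(\tau\odot\psi)$ and $(\eta\odot\tau)\circ\phi=(\eta\circ\phi)\odot(\tau\circ k)$, where $k$ is the vertical target of $\phi$.

(d) We have $(\eta\circ\ul\phi)\odot\psi=(\eta\odot\psi)\circ(\ul\phi,\id_{\ul H})$, and in both cases $-\circ(\ul\phi,\id_{\ul H})$ is bijective.
\end{proof}

\subsection*{Yoneda morphisms}

\begin{definition}[Definitions K4.3 and K4.5]
A morphism $\yon\colon A\to P$ is \emph{dense} if every cartesian cell in any $\N(J;\yon,l)$ is left Kan. It satisfies the \emph{Yoneda axiom} if for every $J\colon A\brar B$ there is an $l\colon B\to P$ such that $\N(J;\yon,l)$ contains a cartesian cell. If both hold then $\yon$ is a \emph{Yoneda morphism}; if it is also full and faithful then it is a \emph{Yoneda embedding}.
\end{definition}

Part~(a) below is contained in Lemma~K4.20, which goes back to Lemma~3.2 of \cite{Weber}, and part~(b) in Lemma~K4.6.

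\begin{lemma}\label{lem:yoneda}
Let $\yon\colon A\to P$ be a Yoneda morphism.
\begin{enumerate}
\item A cell in $\N(J;\yon,l)$ is cartesian if and only if it is left Kan.
\item If $A$ is unital then $\yon\circ u$ is cartesian and $\yon$ is full and faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One implication is density. For the other, the Yoneda axiom supplies a cartesian, and hence left Kan, cell $\eta_0\in\N(J;\yon,l_0)$. By Lemma~\ref{lem:basic}(c) any left Kan cell in $\N(J;\yon,l)$ is of the form $\eta_0\odot\tau$, and thus cartesian.

(b) The cell $\id_\yon$ is trivially left Kan, so $\yon\circ u$ is left Kan by Lemma~\ref{lem:basic}(d) and cartesian by~(a). Hence $\id_\yon=(\yon\circ u)\circ u^{-1}$ is cartesian by Lemma~\ref{lem:basic}(a).
\end{proof}

\section{Yoneda embeddings and internal homs}\label{sec:main}

From now on we fix a functor $F\colon\K\to\LL$ of augmented virtual double categories, an object $A$ of $\K$ and a Yoneda morphism $\yon_I\colon I\to\ps I$ in $\LL$. The monoidal case is that of $F=A^\circ\otimes-$.

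\subsection*{Copairings and evaluations}

\begin{definition}\label{def:copairing}
A morphism $\iota\colon I\brar FA$ is a \emph{copairing} if every $J\colon A\brar B$ admits a pointwise right cocartesian cell $\kappa_J\colon(\iota,FJ)\Rightarrow J^\flat$ such that, for all paths $\ul H\colon A\brar B$, the map
\[
\kappa_J\circ(\id_\iota,F-)\colon\Hor(\ul H;J)\to\Hor(\iota,F\ul H;J^\flat)
\]
is bijective. In that case $l\colon FB\to\ps I$ is called \emph{$\iota$-small} if $\N(J^\flat;\yon_I,l)$ contains a cartesian cell for some $J\colon A\brar B$, and $\eps\colon FP\to\ps I$ is called an \emph{evaluation} if
\begin{enumerate}[label=(e\arabic*)]
\item $\eps\circ F-\colon\N(\ul H;f,g)\to\N(F\ul H;\eps\circ Ff,\eps\circ Fg)$ is bijective for all $\ul H\colon B\brar C$, $f\colon B\to P$ and $g\colon C\to P$;
\item for each $B$, a morphism $l\colon FB\to\ps I$ is $\iota$-small if and only if $l\cong\eps\circ Ff$ for some $f\colon B\to P$.
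\end{enumerate}
\end{definition}

By Lemmas~\ref{lem:basic}(c) and~\ref{lem:yoneda}(a) the notion of $\iota$-smallness is invariant under isomorphism and agrees with those of Definitions~K8.14 and~K8.29. Conditions (e1) and (e2) spell out that $\eps$ is universal from $F$ to $\ps I$ relative to the $\iota$-small morphisms (Definition~K1.39): the first says that the functor $\eps\circ F-$ between vertical slice categories is full and faithful, and the second describes its essential image.

Let $(\K,\otimes,I)$ be a monoidal augmented virtual double category (Definition~K8.2). All that we use of this structure is that each unital object $A^\circ$ gives a functor $A^\circ\otimes-\colon\K\to\K$. By Definition~K8.11, $A^\circ$ is a \emph{weak horizontal dual} of $A$ if it is equipped with a copairing $\iota\colon I\brar A^\circ\otimes A$ for this functor. By Definition~K8.14, an \emph{internal $\iota$-small hom} $[A^\circ,\ps I]_\iota$ is an object $P$ equipped with an evaluation $A^\circ\otimes P\to\ps I$. We can now state the main theorem.

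\begin{theorem}[Koudenburg, Theorem K8.21]\label{thm:monoidal}
Let $(\K,\otimes,I)$ be a monoidal augmented virtual double category with restrictions on the right and with a Yoneda embedding $\yon_I\colon I\to\ps I$. Let $A$ be unital, with a weak horizontal dual $(A^\circ,\iota)$ such that $A^\circ\otimes-$ preserves restrictions on the right. For a morphism $\yon_A\colon A\to P$ that has a companion, and a morphism $\ev\colon A^\circ\otimes P\to\ps I$, the following are equivalent:
\begin{enumerate}
\item[\textup{(ye)}] $\yon_A$ is a Yoneda embedding and $\N(\yon_{A*}^\flat;\yon_I,\ev)$ contains a cartesian cell;
\item[\textup{(ih)}] $\ev$ defines $P$ as $[A^\circ,\ps I]_\iota$ and $\N\bigl(\iota;\yon_I,\ev\circ(A^\circ\otimes\yon_A)\bigr)$ contains a cartesian cell.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $F=A^\circ\otimes-$ in Theorem~\ref{thm:general} below. Since $A$ is unital, any Yoneda morphism out of $A$ is a Yoneda embedding by Lemma~\ref{lem:yoneda}(b).
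\end{proof}

For the rest of this section we fix a copairing $\iota\colon I\brar FA$. The following lemma is contained in Lemma~K8.30.

\begin{lemma}\label{lem:small}\leavevmode
\begin{enumerate}
\item A cell $\zeta\in\N(\iota,FJ;\yon_I,l)$ is left Kan if and only if $\zeta=\xi\circ\kappa_J$ with $\xi$ cartesian. Hence every $J\colon A\brar B$ admits such a left Kan cell for some $l$, while $l\colon FB\to\ps I$ admits one for some $J$ if and only if it is $\iota$-small.
\item If such a cell $\zeta$ is left Kan then so is $\zeta\circ(\id_\iota,Fc)$, for every cartesian cell $c\colon J(\id,f)\Rightarrow J$ that is preserved by $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factorise $\zeta=\xi\circ\kappa_J$. Part~(a) follows from Lemmas~\ref{lem:basic}(d) and~\ref{lem:yoneda}(a), and the Yoneda axiom for $\yon_I$. For~(b), as $\kappa_J$ is pointwise we have $\zeta\circ(\id_\iota,Fc)=(\xi\circ c')\circ\kappa'$ with $\xi\circ c'$ cartesian and $\kappa'$ right cocartesian. This is left Kan by the same two lemmas.
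\end{proof}

\subsection*{Transposition of nullary cells}
Consider any morphisms $\yon_A\colon A\to P$ and $\eps\colon FP\to\ps I$, and any cell $\sigma\in\N(\iota;\yon_I,\eps\circ F\yon_A)$. We define the \emph{transposition} maps
\[
\Sigma=\Sigma_{\ul H,g}\colon\N(\ul H;\yon_A,g)\to\N(\iota,F\ul H;\yon_I,\eps\circ Fg),\qquad
\Sigma\eta\coloneqq\sigma\odot(\eps\circ F\eta).
\]
For $\phi$ with vertical source $\id_A$, and for $\psi$ nullary, the interchange laws give
\begin{equation}\label{eq:natural}
\Sigma(\eta\circ\phi)=\Sigma\eta\circ(\id_\iota,F\phi)\qquad\text{and}\qquad
\Sigma(\eta\odot\psi)=\Sigma\eta\odot(\eps\circ F\psi).
\end{equation}
Let us call a cell $\eta\in\N(J;\yon_A,f)$ \emph{$\sigma$-Kan} if its transpose $\Sigma\eta$ is left Kan.

\begin{lemma}\label{lem:squares}
Let $\eta\in\N(J;\yon_A,f)$ be $\sigma$-Kan.
\begin{enumerate}
\item The map $\eta\circ-\colon\Hor(\ul H;J)\to\N(\ul H;\yon_A,f)$ is bijective if and only if $\Sigma_{\ul H,f}$ is.
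\item Assume that all transposition maps are bijective. Then $\eta$ is left Kan if and only if \textup{(e1)} holds for this $f$ and all $\ul H$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}(a) we have $\Sigma\eta=\xi\circ\kappa_J$ with $\xi$ cartesian. The identities \eqref{eq:natural} say that the squares below commute.
\[
\begin{tikzcd}[column sep=large]
\Hor(\ul H;J)\arrow[r,"{\eta\circ-}"]\arrow[d,"{\kappa_J\circ(\id_\iota,F-)}"',"\cong"]
 & \N(\ul H;\yon_A,f)\arrow[d,"\Sigma"]\\
\Hor(\iota,F\ul H;J^\flat)\arrow[r,"{\xi\circ-}"',"\cong"]
 & \N(\iota,F\ul H;\yon_I,\eps\circ Ff)
\end{tikzcd}
\]
\[
\begin{tikzcd}[column sep=large]
\N(\ul H;f,g)\arrow[r,"{\eta\odot-}"]\arrow[d,"{\eps\circ F-}"']
 & \N(J,\ul H;\yon_A,g)\arrow[d,"\Sigma"]\\
\N(F\ul H;\eps\circ Ff,\eps\circ Fg)\arrow[r,"{\Sigma\eta\odot-}"',"\cong"]
 & \N(\iota,FJ,F\ul H;\yon_I,\eps\circ Fg)
\end{tikzcd}
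\]
The marked maps are bijective because $\iota$ is a copairing, $\xi$ is cartesian and $\Sigma\eta$ is left Kan. Thus the first square proves~(a) and the second proves~(b).
\end{proof}

\subsection*{Yoneda morphisms and evaluations}

\begin{theorem}\label{thm:general}
Consider $\yon_A\colon A\to P$ in $\K$ and $\eps\colon FP\to\ps I$ in $\LL$. Assume that the companion $E\coloneqq\yon_{A*}$ exists, and that all restrictions $E(\id,f)$ exist and are preserved by $F$. Consider the conditions
\begin{enumerate}
\item[\textup{(y)}] $\yon_A$ is a Yoneda morphism and $\N(E^\flat;\yon_I,\eps)$ contains a cartesian cell $\xi$;
\item[\textup{(e)}] $\eps$ is an evaluation;
\item[\textup{(c)}] $\N(\iota;\yon_I,\eps\circ F\yon_A)$ contains a cartesian cell $\sigma$.
\end{enumerate}
Condition \textup{(y)} implies \textup{(e)} and, if $A$ is unital, also \textup{(c)}. Conversely \textup{(e)} and \textup{(c)} together imply \textup{(y)}, and in that case every $\sigma$-Kan cell is cartesian.
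\end{theorem}

\begin{proof}
Let $\pi\in\N(E;\yon_A,\id_P)$ be the cartesian cell defining $E$. By Lemma~\ref{lem:basic}(a) the cartesian cells in $\N(J;\yon_A,f)$ are precisely the composites $\pi\circ c$, where $c$ is a cartesian cell defining $J$ as $E(\id,f)$. In particular every $f\colon B\to P$ is the vertical target of such a cell.

\medskip\noindent
(y) $\Rightarrow$ (e). Factorise $\id_{\yon_A}=\pi\circ w$, where $w\colon(A)\Rightarrow E$ has vertical sides $\id_A$ and $\yon_A$. Since $\pi\circ(w\odot\pi)=(\pi\circ w)\odot\pi=\pi$ we have $w\odot\pi=\id_E$. Set $\zeta\coloneqq\xi\circ\kappa_E$ and $\sigma\coloneqq\zeta\circ(\id_\iota,Fw)$. By the interchange laws
\[
\Sigma\pi=\zeta\circ\bigl(\id_\iota,F(w\odot\pi)\bigr)=\zeta,
\]
so that $\Sigma(\pi\circ c)=\zeta\circ(\id_\iota,Fc)$ by \eqref{eq:natural}. By Lemma~\ref{lem:small} it follows that \emph{every cartesian cell $\eta\in\N(J;\yon_A,f)$ is $\sigma$-Kan.}

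Every $f$ admits such an $\eta$. Hence all transposition maps are bijective by Lemma~\ref{lem:squares}(a), and all $\eps\circ Ff$ are $\iota$-small by Lemma~\ref{lem:small}(a). As $\eta$ is left Kan, by the density of $\yon_A$, Lemma~\ref{lem:squares}(b) gives (e1). To complete the proof of (e2) let $l$ be $\iota$-small, so that some $\N(\iota,FJ;\yon_I,l)$ contains a left Kan cell. The Yoneda axiom for $\yon_A$ supplies a cartesian $\eta\in\N(J;\yon_A,f)$. Since $\Sigma\eta$ is left Kan too, $l\cong\eps\circ Ff$ by Lemma~\ref{lem:basic}(c).

\medskip\noindent
(y) $\Rightarrow$ (c), for unital $A$. Keep $\sigma$ as above. The cell $\yon_A\circ u$ is cartesian by Lemma~\ref{lem:yoneda}(b), so its transpose $\sigma\circ(\id_\iota,Fu)$ is left Kan. Hence $\sigma$ is left Kan by Lemma~\ref{lem:basic}(d), and cartesian by Lemma~\ref{lem:yoneda}(a).

\medskip\noindent
(e) and (c) $\Rightarrow$ (y). The cell $\sigma$ given by (c) is left Kan, because $\yon_I$ is dense. Together with (e1) this makes all transposition maps $\Sigma=\sigma\odot(\eps\circ F-)$ bijective. By Lemmas~\ref{lem:squares} and~\ref{lem:basic}(b) it follows that \emph{every $\sigma$-Kan cell is both cartesian and left Kan.}

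To prove the Yoneda axiom let $J\colon A\brar B$. Lemma~\ref{lem:small}(a) gives a left Kan cell $\zeta\in\N(\iota,FJ;\yon_I,l)$, with $l$ $\iota$-small. By (e2) and Lemma~\ref{lem:basic}(c) we may take $l=\eps\circ Ff$. Then $\Sigma^{-1}\zeta\in\N(J;\yon_A,f)$ is $\sigma$-Kan, and so cartesian.

To prove density let $\eta\in\N(J;\yon_A,f)$ be cartesian. By (e2) the morphism $\eps\circ Ff$ is $\iota$-small, so there is a left Kan cell $\zeta_0\in\N(\iota,FJ_0;\yon_I,\eps\circ Ff)$ for some $J_0$. Again $\Sigma^{-1}\zeta_0$ is cartesian, so that $\eta=(\Sigma^{-1}\zeta_0)\circ i$ for a horizontal isomorphism $i$ by Lemma~\ref{lem:basic}(b). Thus $\Sigma\eta=\zeta_0\circ(\id_\iota,Fi)$, which is left Kan by Lemma~\ref{lem:basic}(d). So $\eta$ is $\sigma$-Kan, and therefore left Kan.

Finally, taking $\eta=\pi$ we find that $\Sigma\pi$ is left Kan. By Lemma~\ref{lem:small}(a) it equals $\xi\circ\kappa_E$ with $\xi\in\N(E^\flat;\yon_I,\eps)$ cartesian.
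\end{proof}

\begin{remark}
The theorem contains both Theorem~K8.33 and Theorem~K8.36, in which our $I$ and $A$ are called $A$ and $A'$. They assume $\iota$ to be \emph{locally universal} (Definition~K8.26). This means that, besides the cells $\kappa_J$, a cartesian cell $c_h\colon\iota(\id,Fh)\Rightarrow\iota$ exists for every $h\colon X\to A$, and that $\phi\mapsto\kappa_J\circ(c_h,F\phi)$ is a bijection from the cells $\ul H\Rightarrow J$ with vertical sides $h$ and $k$ to the cells $(\iota(\id,Fh),F\ul H)\Rightarrow J^\flat$ with vertical sides $\id$ and $Fk$. Taking $h$ and $k$ to be identities shows that such an $\iota$ is a copairing.

Theorem~K8.33 consists of the two implications out of (y). It assumes that the restrictions $P(\yon_A,f)$ exist and are preserved by $F$, which gives our assumption by applying Lemma~\ref{lem:basic}(a) to $\pi\circ c$ and $F\pi\circ Fc$.

Theorem~K8.36 is the converse implication. Its hypothesis~(a) includes our assumption, and its morphism $\yon_A$ is chosen, in Definition~K8.35, so that (c) holds. It also asserts that certain cells $\chi^{J\sharp}$ are cartesian. In our notation they are defined by equations $\Sigma\chi^{J\sharp}\odot\tau=\xi_J\circ\kappa_J$, with $\tau$ a vertical isomorphism and $\xi_J$ cartesian. So they are $\sigma$-Kan, and hence cartesian.
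\end{remark}

\section{Existence of the companion}\label{sec:companion}

The first square of Lemma~\ref{lem:squares} also shows that, starting from an evaluation, the companion of $\yon_A$ need not be assumed. We use the description of companions by two identities; see Section~4 of \cite{Shulman} and Lemma~5.4 of \cite{K20}.

\begin{proposition}\label{prop:companion}
Let $\iota$ be a copairing and assume that $\K$ has restrictions on the right, preserved by $F$. If $\yon_A\colon A\to P$ and $\eps\colon FP\to\ps I$ satisfy \textup{(e)} and \textup{(c)} then $\yon_A$ has a companion.
\end{proposition}

\begin{proof}
As before, (e1) and (c) make all transposition maps bijective. Since $\eps=\eps\circ F\id_P$ is $\iota$-small there is therefore a $\sigma$-Kan cell $\pi\in\N(E;\yon_A,\id_P)$ for some $E\colon A\brar P$. We show that $\pi$ is cartesian.

Let $c\colon E(\id,\yon_A)\Rightarrow E$ be cartesian. By Lemma~\ref{lem:small}(b) the cell $\pi\circ c$ is $\sigma$-Kan, so Lemma~\ref{lem:squares}(a), with $\ul H$ empty, shows that $\id_{\yon_A}$ factors through it as a horizontal cell. Thus $\id_{\yon_A}=\pi\circ w$ for a cell $w\colon(A)\Rightarrow E$ with vertical sides $\id_A$ and $\yon_A$. Then $\pi\circ(w\odot\pi)=\pi$, and applying Lemma~\ref{lem:squares}(a) to $\pi$ gives $w\odot\pi=\id_E$. For $\chi\in\N(\ul H;\yon_A\circ h,k)$, and for $\phi\colon\ul H\Rightarrow E$ with vertical sides $h$ and $k$, the interchange laws now give
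\[
\pi\circ\bigl((w\circ h)\odot\chi\bigr)=(\pi\circ w\circ h)\odot\chi=\chi,\qquad
(w\circ h)\odot(\pi\circ\phi)=(w\odot\pi)\circ\phi=\phi.
\]
So $(w\circ h)\odot-$ is inverse to $\pi\circ-$, as required.
\end{proof}

\begin{corollary}
Let $\K$, $\yon_I$, $A$ and $(A^\circ,\iota)$ be as in Theorem~\ref{thm:monoidal}. An object $P$ is an internal $\iota$-small hom $[A^\circ,\ps I]_\iota$ if and only if there is a Yoneda embedding $A\to P$ that has a companion.
\end{corollary}

\begin{proof}
Write $F=A^\circ\otimes-$. Given such an embedding $\yon_A$, applying the Yoneda axiom for $\yon_I$ to $\yon_{A*}^\flat$ gives a morphism $\ev$ that satisfies (ye), and hence (ih). Conversely let $\ev$ be an evaluation, and use the Yoneda axiom to choose a cartesian cell $\sigma_0\in\N(\iota;\yon_I,l)$. By density and Lemma~\ref{lem:basic}(d) the cell $\sigma_0\circ(\id_\iota,Fu)$ is left Kan, so that $l$ is $\iota$-small by Lemma~\ref{lem:small}(a). Hence $l\cong\ev\circ F\yon_A$ for some $\yon_A\colon A\to P$, and (c) holds by Lemma~\ref{lem:basic}(c). Now apply Proposition~\ref{prop:companion} and Theorem~\ref{thm:monoidal}.
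\end{proof}

\end{document}
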